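\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}

\title{A Short Proof of the Replica Bound for Optimal Decoding of Low Density Parity Check Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a code from an irregular low density parity check (LDPC) ensemble be used on a binary-input memoryless symmetric channel. Kudekar and Macris, extending a result of Montanari, showed that the replica symmetric formula bounds the conditional entropy per bit from below, whatever the check degrees. Their theorem covers the erasure channel, the Gaussian channel and sufficiently noisy general channels. We give a short, self-contained proof that covers every symmetric channel at every noise level. The checks are exchanged one by one for noisy observations of their bits, directly in the standard ensemble. The cost of an exchange is bounded by an elementary entropy inequality that holds for an arbitrary random binary vector.
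\end{abstract}

\section{Introduction and Main Results}\label{sec:intro}

The conditional entropy $H_n(\underline X|\underline Y)$ of the transmitted word given the channel output measures the uncertainty that even an optimal decoder cannot remove. For LDPC ensembles on a binary-input memoryless symmetric (BMS) channel, the replica method predicts that the entropy per bit tends to the supremum of an explicit functional $h_{RS}$. The lower bound contained in this prediction yields, by Fano's inequality, an upper bound on the maximum a posteriori threshold.

Montanari \cite{Mon05} proved that lower bound by the interpolation method \cite{GT,FL}, under a convexity assumption that excludes, for instance, checks of constant odd degree. Kudekar and Macris \cite{KM} removed the assumption for the erasure channel (BEC), the Gaussian channel (BIAWGNC), and the BMS channels that satisfy a high noise condition $H$. In this paper we prove their theorem, without any condition on the BMS channel, from the chain rule, data processing and Pinsker's inequality.

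\subsection{The variational bound}

Let $\Lambda(x)=\sum_d\Lambda_dx^d$ and $P(x)=\sum_{k\ge1}P_kx^k$ be degree distributions from the node perspective, with finite maximal degrees and $\Lambda'(1)>0$. A graph of the standard ensemble $\mathcal C={\rm LDPC}(n,\Lambda,P)$ has $n\Lambda_d$ variable nodes of degree $d$ and $mP_k$ check nodes of degree $k$, where $m=n\Lambda'(1)/P'(1)$. Each side has $N=n\Lambda'(1)$ sockets, and the two sides are joined by a uniformly random matching. Multiple edges count modulo $2$. We set $h_n=\frac1nH_n(\underline X|\underline Y)$, where $\underline X$ is a uniform codeword. Logarithms are natural.

Let $l=\ln[p_{Y|X}(y|0)/p_{Y|X}(y|1)]$, with $y$ the output for input $0$. Let $V\in(-\infty,+\infty]$ have any distribution $d_V$ that satisfies the symmetry condition $d_V(v)=e^{2v}d_V(-v)$ at finite $v$. Atoms are allowed. With $V_i$ independent copies of $V$, put
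$$
U=\tanh^{-1}\prod_{i=1}^{k-1}\tanh V_i ,
$$
where $k$ has the edge perspective law $kP_k/P'(1)$, and let $U_c$ be independent copies of $U$. The replica symmetric functional is
\begin{align}
h_{RS}[d_V;\Lambda,P]={}&\E\ln\Bigl(\prod_{c=1}^d(1+\tanh U_c)+e^{-l}\prod_{c=1}^d(1-\tanh U_c)\Bigr)\nonumber\\
&+\frac{\Lambda'(1)}{P'(1)}\,\E\ln\Bigl(1+\prod_{i=1}^k\tanh V_i\Bigr)\nonumber\\
&-\Lambda'(1)\,\E\ln(1+\tanh V\tanh U)-\frac{\Lambda'(1)}{P'(1)}\ln2 .\label{hRS}
\end{align}
Here $d$ has law $\Lambda_d$, the $k$ of the second line has law $P_k$, and all variables are independent. This is the functional of \cite{KM} with two slips of normalisation corrected (see the appendix).

\begin{theorem}[\bf Variational Bound]\label{thm}
There is a constant $C$, depending only on $\Lambda$ and $P$, such that for all large $n$ and every BMS channel
$$
\E_{\mathcal C}[h_n]\ \ge\ \sup_{d_V}h_{RS}[d_V;\Lambda,P]-Cn^{-1/5}.
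$$
In particular $\liminf_{n\to\infty}\E_{\mathcal C}[h_n]\ge\sup_{d_V}h_{RS}[d_V;\Lambda,P]$.
\end{theorem}

Theorem 1 of \cite{KM} is the second statement for the three classes of channels listed above.

\subsection{Relation to earlier proofs}

The proof in \cite{KM} has two layers. The prescribed degrees are handled as in \cite{Mon05}, by a multi-Poisson ensemble, a sum rule for that ensemble, and a coupling back to the standard one. The lack of convexity is handled by showing that overlaps of replicas concentrate. This takes a formula for the second derivative of the entropy in the noise, a high noise expansion of that formula, and a passage from almost every noise level to every noise level.

It has since been understood that correlations can be removed by \emph{pinning}, that is, by revealing a few random bits \cite{Mon08,RT}. Coja-Oghlan, Krzakala, Perkins and Zdeborov\'a \cite{CKPZ} combined pinning with interpolation on graphs with Poisson degrees. The works closest to ours extend this to prescribed degrees. Van den Brand and Jaafari \cite{BJ} treat low density generator matrix codes through a layered Poisson approximation. Coja-Oghlan et al.\ \cite{CHL} treat general planted factor graphs through coupling arguments. Both papers also prove a converse, but they assume strictly positive weights and so do not directly cover hard parity checks. For the useless channel the theorem is a bound on the rank of the parity check matrix; see \cite{CEG}, where interpolation and pinning are also used.

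We take pinning from this literature, in the entropy form that also underlies finite de Finetti theorems \cite{BGK}. Interpolating in discrete steps while some sockets are kept free is an idea of \cite{BGT,Sal}. It was used for replica bounds in \cite{LO} and for LDPC codes of even check degree in \cite{GMU}. The power series argument of Lemma \ref{lem:iid} is the usual one \cite{FL,Mon05}.

Our contribution is the reduction of the whole theorem to Proposition \ref{prop}, an inequality that involves no code and no graph. One small set of free sockets, some of them pinned, disposes of both layers at once. Since the decoder is shown the parities of a uniform word, the matching remains uniform and independent of that word throughout. Hence we need no Poisson approximation, no coupling of ensembles, no replicas and no derivatives. No result of the works above is assumed.

\subsection{Organisation of the paper}

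Section \ref{sec:form} writes both sides of the bound as conditional entropies of one random word. Section \ref{sec:interp} states Proposition \ref{prop} and deduces the theorem. Section \ref{sec:check} proves the proposition.

\section{Information Theoretic Formulation}\label{sec:form}

Fix the channel and $d_V$. Constants in $O(\cdot)$ depend only on $\Lambda$ and $P$. We represent a bit $x$ by the spin $(-1)^x$. A spin of mean $t\in[-1,1]$ has entropy $\ln2-g(t)$, where
\begin{equation}\label{g}
g(t)=\frac{1+t}2\ln(1+t)+\frac{1-t}2\ln(1-t)=\sum_{p\ge1}\frac{t^{2p}}{2p(2p-1)} .
\end{equation}
We shall twice use the following remark.

\medskip
\noindent{\bf Sampling remark.} \emph{The mean of a $[0,1]$-valued function of $k$ uniform draws from $M$ objects changes by at most $k^2/M$ if the draws are made with replacement instead of without.} Indeed, a repetition has probability at most $k^2/M$, and conditioning on its absence turns one law into the other.

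\subsection{Parities}

Number the check sockets $1,\dots,N$ so that the checks $c=1,\dots,m$ own consecutive blocks $B_1,\dots,B_m$, of sizes $k_1,\dots,k_m$. Let $\pi$ be the random matching. Independently of $\pi$, let $\underline\sigma$ be uniform on $\{\pm1\}^n$ and let $\underline Y$ be the channel output when $\underline\sigma$ is sent. Write $Z_a$ for the spin of the variable node matched to the check socket $a$, and put
$$
S_c=\prod_{a\in B_c}Z_a .
$$
Entropies are always computed at fixed $\pi$, and $\E_\pi$ is the average over $\pi$.

Given $\underline S$, the word $\underline\sigma$ is uniform on a coset of the code. By channel symmetry every coset has the same conditional entropy as the code itself. Therefore
\begin{equation}\label{coset}
n\,\E_{\mathcal C}[h_n]=\E_\pi H(\underline\sigma\mid\underline Y,\underline S).
\end{equation}

\subsection{Extra observations}

The symmetry of $V$ says that $\tau=\tanh V$, given $|\tau|$, equals $\pm|\tau|$ with probabilities $(1\pm|\tau|)/2$. Equivalently $\E[\tau\mid|\tau|]=\tau^2$. This property passes to products of independent variables, and it implies $\E\ln(1+\tau)=\E g(\tau)$. So, with $q_{2p}=\E[(\tanh V)^{2p}]$, we have for $k\ge0$
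\begin{equation}\label{G}
G_k:=\E\ln\Bigl(1+\prod_{i=1}^k\tanh V_i\Bigr)=\sum_{p\ge1}\frac{q_{2p}^k}{2p(2p-1)}\ \in[0,\ln2].
\end{equation}
For $k\ge1$ we set
$$
\kappa_k=\ln2-kG_{k-1}+(k-1)G_k .
$$

A \emph{$k$-observation} of a spin $Z$ is the variable $W=uZ$, where $u$ is a copy of $\prod_{i=1}^{k-1}\tanh V_i$ independent of everything else. By the symmetry of $u$, this is a BMS channel with likelihood ratio $p(w|-1)/p(w|+1)=(1-w)/(1+w)$. For each check $c$ and each $a\in B_c$, let $W_a=u_aZ_a$ be a $k_c$-observation of $Z_a$.

\begin{lemma}\label{lem:end}
$\displaystyle \E_\pi H(\underline\sigma\mid\underline Y,\underline W)-\sum_{c=1}^m\kappa_{k_c}=n\,h_{RS}[d_V;\Lambda,P]+O(1)$.
\end{lemma}

\begin{proof}
Each component of $(\underline Y,\underline W)$ observes a single spin, so the entropy is a sum over variable nodes. By symmetry the term of node $i$ may be computed assuming $\sigma_i=+1$. It equals
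$$
\E\ln\Bigl(1+e^{-l}\prod_{a}\frac{1-u_a}{1+u_a}\Bigr)\in[0,\ln2],
$$
where $a$ runs over the check sockets matched to $i$. This number depends only on the degrees of the checks that own these sockets. The sockets are drawn uniformly without replacement from $\{1,\dots,N\}$. With replacement, the degrees would be independent with law $kP_k/P'(1)$. The sampling remark thus gives
$$
\E_\pi H(\underline\sigma\mid\underline Y,\underline W)=nh_*+O(1),\qquad
h_*=\E\ln\Bigl(1+e^{-l}\prod_{c=1}^d\frac{1-\tanh U_c}{1+\tanh U_c}\Bigr).
$$
The first line of \eqref{hRS} equals $h_*+\Lambda'(1)\,\E\ln(1+\tanh U)$. Evaluating the remaining expectations by \eqref{G}, we find
$$
h_{RS}=h_*+\frac mn\sum_kP_k\bigl(kG_{k-1}+G_k-kG_k-\ln2\bigr)=h_*-\frac1n\sum_{c=1}^m\kappa_{k_c},
$$
which proves the lemma.
\end{proof}

\section{The Interpolation}\label{sec:interp}

By \eqref{coset} and Lemma \ref{lem:end}, we must show that the parity of a check of degree $k$ is worth at most about $\kappa_k$ more than the $k$ observations of its spins. The next proposition says that this is so for any law of the spins, once a few of them have been revealed. We write $Z_{\le j}=(Z_1,\dots,Z_j)$ and $Z_B=(Z_a)_{a\in B}$.

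\begin{proposition}[\bf Exchange inequality]\label{prop}
Let $k,r\ge1$ and let $\xi$ be any random vector in $\{\pm1\}^{2r+k}$. Let $Z_1,\dots,Z_{2r+k}$ be its coordinates, listed in an independent uniformly random order $\theta$. Let $B$ be the set of the last $k$ positions, let $S=\prod_{a\in B}Z_a$, and let $W_a$ be a $k$-observation of $Z_a$ for $a\in B$. Then, with entropies computed at fixed $\theta$,
$$
\frac1r\sum_{j=0}^{r-1}\E_\theta\bigl[H(S\mid Z_{\le j})-I(Z_B;W_B\mid Z_{\le j})\bigr]\le\kappa_k+4k^2r^{-1/4}.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
Put $r=\lceil n^{4/5}\rceil$ and take $n$ so large that $2r<m$. We discard the first $2r$ checks, which frees the sockets $1,\dots,2r$. For $2r\le c\le m$ define
$$
A_c=\frac1r\sum_{j=0}^{r-1}\E_\pi H\bigl(\underline\sigma\bigm|\underline Y,\ S_{2r+1},\dots,S_c,\ W_{B_{c+1}},\dots,W_{B_m},\ Z_{\le j}\bigr).
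$$
Conditioning never raises an entropy, and conditioning on one binary variable lowers it by at most $\ln2$. Hence
\begin{equation}\label{ends}
\begin{aligned}
A_m&\le\E_\pi H(\underline\sigma\mid\underline Y,\underline S)+2r\ln2,\\
A_{2r}&\ge\E_\pi H(\underline\sigma\mid\underline Y,\underline W)-r\ln2 .
\end{aligned}
\end{equation}

Now fix $c>2r$ and let $F=(\underline Y,S_{2r+1},\dots,S_{c-1},W_{B_{c+1}},\dots,W_{B_m})$. Besides $F$ and $Z_{\le j}$, the entropy in $A_{c-1}$ is conditioned on $W_{B_c}$, and the one in $A_c$ on $S_c$. The parity $S_c$ is a function of $\underline\sigma$, and $W_{B_c}$ is a function of $Z_{B_c}$ and fresh noise. So the chain rule gives
$$
A_{c-1}-A_c=\frac1r\sum_{j=0}^{r-1}\E_\pi\bigl[H(S_c\mid F,Z_{\le j})-I(Z_{B_c};W_{B_c}\mid F,Z_{\le j})\bigr].
$$
The variable $F$ involves no socket of $T=\{1,\dots,2r\}\cup B_c$. Condition on the restriction of $\pi$ to the complement of $T$, and on the value of $F$. There remain $2r+k_c$ unmatched variable sockets. Let $\xi$ be the vector of their spins, under this conditioning. The restriction of $\pi$ to $T$ lists these sockets in a uniform order, independent of $\xi$. Thus Proposition \ref{prop} applies, and averaging over the conditioning yields
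$$
A_{c-1}-A_c\le\kappa_{k_c}+4k_c^2r^{-1/4}.
$$

Sum this over $c>2r$ and use \eqref{ends}. Since $\kappa_{k_c}=O(1)$ for the $2r$ discarded checks, we get
$$
\E_\pi H(\underline\sigma\mid\underline Y,\underline S)\ge\E_\pi H(\underline\sigma\mid\underline Y,\underline W)-\sum_{c=1}^m\kappa_{k_c}-O(r+nr^{-1/4}).
$$
By \eqref{coset} and Lemma \ref{lem:end}, this reads $n\,\E_{\mathcal C}[h_n]\ge n\,h_{RS}[d_V;\Lambda,P]-O(n^{4/5})$. The error is uniform in the channel and in $d_V$, so we may take the supremum over $d_V$.
\end{proof}

\section{The Exchange Inequality}\label{sec:check}

Let $u$ be distributed as $\prod_{i=1}^{k-1}\tanh V_i$. For $\underline t\in[-1,1]^k$ put
$$
\Phi(\underline t)=\ln2-g(t_1\cdots t_k)-\sum_{a=1}^k\E_u\bigl[g(u)-g(t_au)\bigr].
$$
As the next proof shows, this is the value of $H(S)-I(Z_B;W_B)$ for independent spins of means $t_a$. We first bound the effect of dependence, and then bound $\Phi$ on average.

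\begin{lemma}\label{lem:dep}
Let $\underline Z=(Z_1,\dots,Z_k)$ be any spins, with means $\underline t$, product $S$ and $k$-observations $\underline W$. Let $D=\sum_aH(Z_a)-H(\underline Z)$ be their total correlation. Then
$$
H(S)-I(\underline Z;\underline W)\le\Phi(\underline t)+D+2D^{1/4}.
$$
\end{lemma}

\begin{proof}
Let $\underline Z'$ be independent spins with means $\underline t$, product $S'$ and $k$-observations $\underline W'$. Then $D=\KL(\underline Z\Vert\underline Z')$, the relative entropy of the two laws.

By Pinsker's inequality, $|\mathbb P(S=1)-\mathbb P(S'=1)|\le\sqrt D$. The binary entropy function satisfies $|h_2(x)-h_2(y)|\le h_2(|x-y|)\le2\sqrt{|x-y|}$. As $S'$ has mean $t_1\cdots t_k$, we obtain
$$
H(S)\le\ln2-g(t_1\cdots t_k)+2D^{1/4}.
$$
The observations are made through a memoryless channel, so
$$
I(\underline Z;\underline W)=\sum_aI(Z_a;W_a)-\KL(\underline W\Vert\underline W')\ge\sum_aI(Z_a;W_a)-D
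$$
by data processing. Finally, $|W_a|=|u_a|$ is independent of $Z_a$. Given $|u_a|>0$, the sign of $W_a$ has mean $t_a|u_a|$, and it has mean $\pm|u_a|$ if $Z_a$ is also given. Hence $I(Z_a;W_a)=\E_u[g(u)-g(t_au)]$.
\end{proof}

\begin{lemma}\label{lem:iid}
If $t_1,\dots,t_k\in[-1,1]$ are independent and identically distributed, then $\E\,\Phi(\underline t)\le\kappa_k$.
\end{lemma}

\begin{proof}
Put $x_{2p}=\E[t_1^{2p}]$. By \eqref{g} and \eqref{G},
$$
\kappa_k-\E\,\Phi(\underline t)=\sum_{p\ge1}\frac{x_{2p}^k-k\,x_{2p}\,q_{2p}^{k-1}+(k-1)\,q_{2p}^k}{2p(2p-1)} .
$$
Both $x_{2p}$ and $q_{2p}$ are non-negative, and $x\mapsto x^k$ is convex on $[0,\infty)$ for odd as well as even $k$. So every numerator is non-negative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $j$ be uniform on $\{0,\dots,r-1\}$, and let $\E$ denote the average over $j$, $\theta$ and the value of $Z_{\le j}$. Let $\underline t$ and $D$ be the means and the total correlation of $Z_B$ given these data. By Lemma \ref{lem:dep} and Jensen's inequality, the left hand side of the proposition is at most
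\begin{equation}\label{three}
\E\,\Phi(\underline t)+\E D+2(\E D)^{1/4}.
\end{equation}

\emph{The means.} Fix $j$, the first $j$ entries of $\theta$, and the value of $Z_{\le j}$. More than $r$ coordinates of $\xi$ remain, and each now has a fixed conditional mean. The vector $\underline t$ consists of $k$ uniform draws without replacement from this list of means. With replacement, Lemma \ref{lem:iid} would apply. The only term of $\Phi$ that involves more than one draw is $g(t_1\cdots t_k)\in[0,\ln2]$, so the sampling remark gives
$$
\E\,\Phi(\underline t)\le\kappa_k+k^2/r .
$$

\emph{The total correlation.} For $0\le j<2r+k$ let $f_j=\E_\theta H(Z_{j+1}\mid Z_{\le j})$, a number in $[0,\ln2]$. Because $\theta$ is uniform, $f_j$ is also the average entropy of the spin at any one position given those at any $j$ other positions. Expanding $H(Z_B\mid Z_{\le j})$ by the chain rule and telescoping the sum over $j$, we get
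$$
\E D=\frac1r\sum_{j=0}^{r-1}\sum_{i=0}^{k-1}(f_j-f_{j+i})
=\frac1r\sum_{i=0}^{k-1}\sum_{s=0}^{i-1}(f_s-f_{s+r})\le\frac{k^2}r .
$$
Hence \eqref{three} is at most $\kappa_k+2k^2/r+2(k^2/r)^{1/4}\le\kappa_k+4k^2r^{-1/4}$.
\end{proof}

\section{Conclusion}

The variational bound follows from one inequality about a random binary vector, applied once per check. The transmission channel enters only through \eqref{coset} and Lemma \ref{lem:end}. During the interpolation its output is merely side information, which is why condition $H$ is not needed, as Kudekar and Macris expected. We have not tried to optimise the exponent $1/5$, and the argument does not address the converse inequality.

\appendix
\section{Normalisation of the Functional}

The printed formulas of \cite{KM} differ from ours in two places. Each must be read as we have read it, since otherwise the bound fails.

First, the opening logarithm is written there with weights $e^{l/2},e^{-l/2}$ in place of $1,e^{-l}$. This adds $\E[l]/2$, which is the term that Section 2 of \cite{KM} subtracts to pass from the pressure to the entropy. On a BEC with erasure probability less than one it is infinite, whereas $h_n\le\ln2$.

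Second, the symmetry condition is written there with $e^v$. The functional contains $\tanh V$ and not $\tanh(V/2)$, so $V$ is half a log-likelihood ratio and the factor must be $e^{2v}$, as in \cite{Mon05}. To see that this matters, take $\Lambda(x)=x$, $P(x)=x^2$ and $l=0$. Then $h_n=\frac12\ln2$, while \eqref{hRS} equals $\frac12\ln2-\frac12\E\ln(1+\tanh V_1\tanh V_2)$. The factor $e^v$ would admit $V=\pm\ln2$ with probabilities $\frac23$ and $\frac13$. The expectation would then be $\frac59\ln\frac{34}{25}+\frac49\ln\frac{16}{25}<0$, and the functional would exceed $h_n$.

\end{document}
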